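\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\SU}[1]{\mathrm{SU}(#1)}
\newcommand{\U}[1]{\mathrm{U}(#1)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\hSO}[1]{\widehat{\mathrm{SO}}(#1)}
\newcommand{\Padm}{\Pi^{\mathrm{adm}}}
\newcommand{\im}{\sqrt{-1}\,}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Defn}[1]{\textbf{#1}}
\let\wt\widetilde
\let\wh\widehat
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

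\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\setenumerate[1]{label={\rm(\alph*)}}

\begin{document}

\title{Central extensions of maximal compact subgroups of Kac--Moody groups
and universality of spin covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the fixed group of the Cartan--Chevalley involution of a simply
connected split real Kac--Moody group. We compute the Schur multiplier of the
abstract group $K$ for every generalized Cartan matrix, and thereby classify all
central extensions of $K$. For an irreducible simply laced diagram of rank at
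least two the multiplier is $\ZZ/2\oplus(K_2(\CC)^+)^{1+\tau}$, where $\tau$ counts
the pairs of vertices with the same neighbours. The summand $\ZZ/2$ belongs to the
spin cover of Ghatei, Horn, K\"ohl and Wei\ss, and the other summands are
detected by generalized spin representations. Whenever $K$ is perfect, the spin
cover is universal among central extensions with finite kernel and among
Hausdorff topological central extensions, but never among all central extensions.
\end{abstract}

\section{Introduction}

The fermionic billiards of Damour and Hillmann \cite{DH} call for a double cover
of the maximal compact subgroup $K(E_{10})$ of the split real Kac--Moody group of
type $E_{10}$. Ghatei, Horn, K\"ohl and Wei\ss\ \cite{GHKW} obtained it by
amalgamating copies of $\Spin3$. For every Dynkin diagram $\Pi$ they constructed a
central extension $\Spin\Pi\to K(\Pi)$ by a finite $2$-group, which has order two
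if $\Pi$ is irreducible and simply laced. Harring and K\"ohl \cite{HK} then computed
the fundamental group of $K(\Pi)$ in the symmetrizable and the two-spherical case.
In particular, they showed that $\Spin\Pi$ is simply connected in the Kac--Peterson
topology if $\Pi$ is irreducible, simply laced and of rank at least two.

These results concern covering groups. The aim of this article is to find
\emph{all} central extensions of $K(\Pi)$, with no assumption on the kernel, on
continuity or on the diagram. This amounts to computing the abelianization $H_1$
and the Schur multiplier $H_2$ of the abstract group $K(\Pi)$. Write
$\KKK:=K_2(\CC)^+$ for the subgroup of $K_2(\CC)$ fixed by complex conjugation; it
is an uncountable $\QQ$-vector space. We begin with simply laced diagrams.

\begin{mainthm}\label{A}
Let $\Pi$ be an irreducible simply laced Dynkin diagram with at least two vertices,
and let $\tau$ be the number of unordered pairs of distinct vertices that have the
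same neighbours. Then $K(\Pi)$ is perfect, and
\[H_2(K(\Pi))\cong\ZZ/2\oplus\KKK^{1+\tau},\qquad H_2(\Spin\Pi)\cong\KKK^{1+\tau}.\]
Furthermore, there is a homomorphism $\mu:\Spin\Pi\to\SU N^{1+\tau}$, whose
components are generalized spin representations, that induces an isomorphism on
$H_2$. The universal central extension of $K(\Pi)$ is the pull-back along $\mu$ of
the universal central extension of $\SU N^{1+\tau}$.
\end{mainthm}

Like the spin cover, the universal central extension can be built by amalgamation
(Theorem~\ref{amalgam}). If $\tau=0$, for instance for $E_{10}$, the multiplier is
$K_2(\RR)$, and the universal central extension is the preimage of $K(\Pi)$ in the
Steinberg group (Corollary~\ref{steinberg}).

\medskip
Now let $A=(a_{ij})_{i,j\in I}$ be any generalized Cartan matrix, with diagram
$\Pi$. Let $S:=\RR/2\pi\ZZ$, and let $k_i:S\to K(\Pi)$, $i\in I$, be the fundamental
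circle subgroups. We need the following combinatorial notions, the first of which
is taken from \cite{GHKW,HK}.
\begin{itemize}
\item The graph $\Padm$ on $I$ joins $i$ and $j$ if $a_{ij}$ and $a_{ji}$ are odd. A
component is \Defn{red} if it contains a vertex $i$ such that, for some $j$, the
entry $a_{ji}$ is odd and $a_{ij}$ is even. Any other component is \Defn{green} if it
is a single vertex, and \Defn{blue} if not. Let $g$ and $b$ be the numbers of green
and blue components.
\item A vertex $i$ is \Defn{bound} if there is a $j$ with $a_{ji}$ odd and
$a_{ij}a_{ji}\le3$, and \Defn{free} otherwise. Let $r_1$ be the number of classes of
bound vertices, two being equivalent if a path of single edges joins them. Let
$f_1$ be the number of free vertices.
\item Two vertices $i\neq j$ are \Defn{twins} if $a_{ij}=0$ and $a_{li}\equiv a_{lj}
\pmod 2$ for all $l\in I$. A pair of twins is \Defn{bound} if it lies in a
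subdiagram of type $A_3$ or $B_3$, and \Defn{free} otherwise. Let $r_2$ and $f_2$ be
the numbers of bound and free pairs.
\end{itemize}
Commuting elements $x,y$ of a group define a class $x\star y$ in its Schur
multiplier, which records the commutator of their lifts to central extensions.

\begin{mainthm}\label{B}
For every generalized Cartan matrix one has $H_1(K(\Pi))\cong S^g$ and
\[H_2(K(\Pi))\cong(\ZZ/2)^b\oplus\KKK^{r_1+r_2}\oplus(\Lambda^2S)^{f_1}\oplus(S\otimes S)^{f_2}.\]
The summand of a blue component is generated by $k_i(\pi)\star k_j(\pi)$, for any
edge $\{i,j\}$ of that component. The summand of a free vertex $i$, or of the class
of a bound vertex $i$, is generated by the elements $k_i(\theta)\star k_i(\varphi)$.
The summand of twins $i,j$ is generated by the elements $k_i(\theta)\star k_j(\varphi)$.

Consequently, the central extensions of $K(\Pi)$ by an abelian group $Z$ are
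classified by $\Hom(H_2(K(\Pi)),Z)\oplus\Ext(S,Z)^g$.
\end{mainthm}

The groups $\KKK$, $\Lambda^2S$ and $S\otimes S$ are all $\QQ$-vector spaces of the
dimension of the continuum. The formula should therefore be read as a presentation
of the multiplier by the stated generators; Definition~\ref{defV} lists the
relations. It also determines the place of the spin cover among all central
extensions.

\begin{mainthm}\label{C}
Suppose that $g=0$, i.e., that $K(\Pi)$ is perfect, and let $E\to K(\Pi)$ be a
central extension with kernel $Z$. In each of the following cases there is a unique
homomorphism $\Spin\Pi\to E$ over $K(\Pi)$:
\begin{enumerate}
\item $Z$ has no non-trivial divisible subgroup, for instance $Z$ is finitely
generated;
\item $E$ is a Hausdorff topological group, and $E\to K(\Pi)$ is continuous and open
for the Kac--Peterson topology.
\end{enumerate}
In case {\rm(b)} the homomorphism is continuous on the rank one subgroups. For every
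abelian group $Z$ violating {\rm(a)} there is a central extension by $Z$ that admits
no such homomorphism.
\end{mainthm}

Versions for $g>0$ are given in Theorems~\ref{finiteexp} and \ref{topological}. As a
by-product, continuous projective unitary representations of $K(\Pi)$ lift to
$\Spin\Pi$ for every $\Pi$, in analogy with Bargmann's theorem \cite{Bargmann}.

\medskip
The Schur multipliers of the compact classical groups are due to Sah \cite{Sah} and
Dupont, Parry and Sah \cite{DPS}. Their results on special unitary groups are the
main input for our proof. For the ambient Kac--Moody group, Morita and Rehmann
\cite{MR} gave a presentation of the kernel $K_2(A,\RR)$ of the Steinberg extension;
see also \cite{Westaway}. The contribution of twins has no counterpart there. We
pass from subgroups of rank at most three to $K(\Pi)$ by means of the Davis
realization of the building, which is used in a similar way for classifying spaces
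of unitary forms in \cite{Kitchloo}. The generalized spin representations are those
of Hainke, K\"ohl and Levy \cite{HKL}.

Sections~\ref{sec:conv} to \ref{sec:K} collect background material.
Sections~\ref{sec:models} and \ref{sec:symbols} treat the spherical diagrams of rank
at most three. Section~\ref{sec:finite} classifies the central extensions with kernel
of finite exponent, and Section~\ref{sec:schur} contains the proof of
Theorem~\ref{B}. Theorems~\ref{C} and \ref{A} are derived in Sections~\ref{sec:univ}
and \ref{sec:sl}.

\part{Basics}

\section{Conventions}\label{sec:conv}

\begin{notation}
$H_n(H)$ is the integral homology of the abstract group $H$, even if $H$ carries a
topology. We write $[x,y]=xyx^{-1}y^{-1}$. Tensor and exterior products are taken
over $\ZZ$. Since $S$ is the sum of $\QQ/\ZZ$ and a $\QQ$-vector space, $S\otimes S$
and $\Lambda^2S$ are $\QQ$-vector spaces. Maps defined on $S$ are also regarded as
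maps on $\RR$.
\end{notation}

\begin{definition}
A homomorphism of abelian groups is an \Defn{isogeny} if its kernel and cokernel
have finite exponent.
\end{definition}

The groups of finite exponent form a Serre class. Hence if two of $f$, $f'$,
$f'\circ f$ are isogenies, so is the third, and a chain map consisting of isogenies
induces isogenies on homology. An isogeny that is equivariant for a finite group
induces an isogeny on coinvariants.

\section{Central extensions}\label{sec:central}

We recall some standard facts from \cite{Brown} and \cite[\S\S5, 8]{Milnor}.

\begin{remark}\label{uct}
The central extensions of $H$ by $Z$ are classified by $H^2(H;Z)$, and there is a
natural exact sequence, which splits,
\[0\to\Ext(H_1(H),Z)\to H^2(H;Z)\to\Hom(H_2(H),Z)\to0.\]
We write $\nu_E:H_2(H)\to Z$ for the image of an extension $E$. If $H$ is perfect,
then $E$ is universal if and only if $\nu_E$ is bijective. A homomorphism from a
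perfect group to $H$ has at most one lift to $E$. If $E$ is perfect, then $H_2(E)$
maps isomorphically onto $\ker\nu_E$, and the universal central extension of $E$ is
also that of $H$.
\end{remark}

\begin{remark}\label{star}
For commuting $x,y\in H$ let $x\star y\in H_2(H)$ be the class of the cycle
$[x|y]-[y|x]$. It is bimultiplicative, natural in $H$ and invariant under
conjugation, and $\nu_E(x\star y)=[\dot x,\dot y]$ for any lifts $\dot x,\dot y\in E$.
If $H$ is abelian, then $\star$ identifies $\Lambda^2H$ with $H_2(H)$. If $y$ has
finite order and centralizes a divisible abelian subgroup containing $x$, then
$x\star y=0$ by bimultiplicativity.
\end{remark}

\begin{lemma}\label{lift}
Let $E\to H$ be a central extension whose kernel $Z$ has finite exponent. If
$H_1(H')$ and $H_2(H')$ are $\QQ$-vector spaces, then every homomorphism $H'\to H$ has
a unique lift to $E$.
\end{lemma}

\begin{proof}
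For a $\QQ$-vector space $D$, the groups $\Hom(D,Z)$ and $\Ext(D,Z)$ are $\QQ$-vector
spaces of finite exponent, hence zero. Thus $H^1(H';Z)=H^2(H';Z)=0$.
\end{proof}

\begin{lemma}\label{isog}
Let $N$ be a normal subgroup of $H$.
\begin{enumerate}
\item If $N$ is finite, then $H_n(H)\to H_n(H/N)$ is an isogeny.
\item If $H/N$ is finite, then $H_n(N)_{H/N}\to H_n(H)$ is an isogeny.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Lyndon--Hochschild--Serre spectral sequence, $H_p(H/N;H_q(N))$ is killed by
$|N|$ for $q>0$ in case (a), and by $|H/N|$ for $p>0$ in case (b).
\end{proof}

\section{The groups $\SU n$}\label{sec:su}

\begin{theorem}[\cite{Sah,DPS}; see also \cite{Dupont}]\label{sah}\
\begin{enumerate}
\item For $n\ge2$, the inclusion $\SU n\to\SL_n(\CC)$ maps $H_2(\SU n)$ isomorphically
onto the subgroup $\KKK$ of $H_2(\SL_n(\CC))=K_2(\CC)$. In particular, the block
embedding $\SU2\to\SU n$ induces an isomorphism on $H_2$.
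\item {\rm(Mather)} The homomorphism $\theta\mapsto\diag(e^{\im\theta},e^{-\im\theta})$
induces a surjection $\sigma:\Lambda^2S\to H_2(\SU2)$.
\item The inclusion $\SO3\to\SL_3(\RR)$ induces an isomorphism $H_2(\SO3)\to K_2(\RR)$.
\end{enumerate}
\end{theorem}

The group $K_2(\CC)$ is uniquely divisible \cite{BT}, hence so is $\KKK$. Part (c) is
used only for the comparison with $K_2(\RR)$.

\begin{notation}\label{sigma}
We identify $H_2(\SU n)$ with $\KKK$, and write $\sigma$ also for the composite
$S\otimes S\to\Lambda^2S\to\KKK$. We regard $\SU2$ as the group of unit quaternions.
All imaginary unit quaternions $\mathbf u$ are conjugate, so that
$\exp(\theta\mathbf u)\star\exp(\varphi\mathbf u)=\sigma(\theta\wedge\varphi)$. By the
K\"unneth formula, the projections identify $H_2(\SU n^s)$ with $\KKK^s$.
\end{notation}

\section{Maximal compact subgroups and buildings}\label{sec:K}

For the facts recalled in this section see \cite{Marquis}, \cite{DGH} and \cite{GHKW}.

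\begin{notation}
The index set $I$ is finite, non-empty and ordered, and $a_{ij}=\alpha_j(h_i)$. Let
$G$ be the simply connected minimal split real Kac--Moody group of type $A$, with
standard torus $(\RR^\times)^I$, Borel subgroup $B$ and parabolic subgroups $P_J$. Let
$K=K(\Pi)=K(A)$ be the fixed group of the Cartan--Chevalley involution. Put
\[k_i(\theta):=\exp\theta(e_i-f_i),\qquad K_i:=k_i(S)\cong\SO2,\qquad t_i:=k_i(\pi).\]
The group $M:=K\cap B$ is elementary abelian with basis $(t_i)_{i\in I}$, and
\begin{equation}\label{conj}
t_i\,k_j(\theta)\,t_i^{-1}=k_j(\eps_{ij}\theta),\qquad\eps_{ij}:=(-1)^{a_{ij}}.
\end{equation}
Thus $M$ acts on $K_j$ through the character $\chi_j:t_i\mapsto\eps_{ij}$. A vertex $j$
is green if and only if $\chi_j=1$. Distinct non-adjacent vertices $i,j$ are twins if
and only if $\chi_i=\chi_j$.
\end{notation}

For $J\subseteq I$ put $K_J:=\langle K_j\mid j\in J\rangle$ and $L_J:=K_JM$. The group
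$K_j$ is transitive on the $j$-panel of the fundamental chamber of the building $G/B$.
Hence $K_J$ is transitive on its $J$-residue, so that $K\cap P_J=L_J$ and $K=K_I$. A
set $J$ is \Defn{spherical} if the submatrix $A_J$ is of finite type. In this case
$K_J=K(A_J)$ is a compact connected Lie group, and
$L_J=K_J\rtimes\langle t_i\mid i\notin J\rangle$.

\begin{notation}
Let $\SSS_r$ be the poset of spherical subsets of $I$ with at most $r$ elements,
including $\emptyset$. Let $\Delta_r$ be the order complex of the poset of residues of
$G/B$ with type in $\SSS_r$. The group $K$ acts on $\Delta_r$ with the order complex of
$\SSS_r$ as strict fundamental domain, and the stabilizer of the simplex
$J_0\subset\dots\subset J_p$ is $L_{J_0}$.
\end{notation}

\begin{lemma}\label{connected}
The complex $\Delta_r$ is $(r-1)$-connected.
\end{lemma}

\begin{proof}
The complex $\Delta_{|I|}$ is the Davis realization of the building, which is
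contractible \cite{Davis}. One obtains $\Delta_s$ from $\Delta_{s-1}$ by attaching, for
each spherical residue of rank $s$, a cone over the complex of its proper subresidues.
This complex is a subdivided spherical building of rank $s$, so it is
$(s-2)$-connected by the Solomon--Tits theorem. Hence the pair $(\Delta_s,\Delta_{s-1})$
is $(s-1)$-connected, and $(\Delta_{|I|},\Delta_r)$ is $r$-connected for $r<|I|$.
\end{proof}

The next lemma is a form of the amalgam presentation of $K$ in \cite{DGH,GHKW}.

\begin{lemma}\label{presentation}
A family of homomorphisms $\psi_i:K_i\to H$ extends to $K$ if and only if
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $\psi_i(t_i)\,\psi_j(x)\,\psi_i(t_i)^{-1}=\psi_j(x)^{\eps_{ij}}$ for all $i\ne j$
and $x\in K_j$, and
\item for each spherical pair $\{i,j\}$, the maps $\psi_i$ and $\psi_j$ extend to
$K_{\{i,j\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
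Necessity is clear. By (P1) the elements $\psi_i(t_i)$ commute, so they define a
homomorphism on $M$. By (P1) and (P2) it extends compatibly to the semidirect products
$L_J$, $J\in\SSS_2$. Since $\Delta_2$ is simply connected, $K$ is the direct limit of
these groups \cite[II.12.21]{BH}.
\end{proof}

\part{Spherical diagrams of rank at most three}

\section{The groups $K$ in ranks two and three}\label{sec:models}

For each $i$ there is an automorphism of $K$ that inverts $K_i$ and fixes the other
$K_j$. So the orientations of the circles in the following lemma are immaterial. We
number the vertices along the diagram, with the short root last in types $G_2$ and
$B_3$, and the long root last in type $C_n$.

\begin{lemma}\label{models}\
\begin{enumerate}
\item In the following types there is a finite covering $p:\SU2^s\to K$ with
$k_i(\theta)=p(\exp\theta y_i)$:
\[\begin{array}{c|c|ccc}
 & s & 2y_1 & 2y_2 & 2y_3\\ \hline
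A_2 & 1 & \qi & \qj & \\
G_2 & 2 & (\qi,\qi) & (\qj,3\qj) & \\
A_3 & 2 & (\qi,\qi) & (\qj,\qj) & (\qi,-\qi)\\
B_3 & 3 & (\qi,\qi,\qi) & (\qj,\qj,\qj) & (0,2\qi,-2\qi)
\end{array}\]
In types $A_2$ and $G_2$ its kernel is generated by $-1$ and $(-1,-1)$, respectively.
\item In type $C_n$ one has $K=\U n$. For $i<n$ the group $K_i$ consists of the real
rotations of the coordinates $i$, $i+1$, and $k_n(\theta)=\diag(1,\dots,1,e^{\im\theta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Types $G_2$ and $C_2$ are worked out in \cite[\S\S13, 14]{GHKW}, and (b) is the usual
description of $\U n\le\mathrm{Sp}_{2n}(\RR)$. Let $E_{ab}$ be the infinitesimal rotation
of the coordinates $a$, $b$. In type $A_n$ one has $K=\SO{n+1}$ and $y_i=E_{i,i+1}$. The
isomorphism $\mathfrak{so}(4)\cong\mathfrak{su}(2)^2$ sends $E_{12},E_{23},E_{34}$ to the
elements listed for $A_3$.

In type $B_3$ the Lie algebra of $K$ is
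$\mathfrak{so}(3)\oplus\mathfrak{so}(4)\subset\mathfrak{so}(3,4)$. It meets the Levi
subalgebra $\mathfrak{gl}_3$ in the diagonal $\mathfrak{so}(3)$, whence
$y_1=(E_{12},E_{12})$ and $y_2=(E_{23},E_{23})$. The $\mathfrak{sl}_2$ of the short root
acts by its adjoint representation on the last coordinate of $\RR^3$ and the last two
coordinates of $\RR^4$. Hence $y_3=(0,2E_{34})$.
\end{proof}

The first step of the reduction to simply laced diagrams in \cite{GHKW} uses
epimorphisms between groups of rank two. We need the following variant.

\begin{definition}
Let $C$ be a component of $\Padm$ that is not red. If $j\in C$ and $a_{ij}$ is odd, then
$a_{ji}$ is odd and $i\in C$. In particular $\eps_{ij}=\eps_{ji}$ for $i,j\in C$. Let
$\AAA_C$ be the real algebra with generators $X_i$, $i\in C$, and relations
\[X_i^2=-1,\qquad X_iX_j=\eps_{ij}X_jX_i.\]
It is a twisted group algebra of $(\ZZ/2)^C$, of dimension $2^{|C|}$.
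\end{definition}

\begin{lemma}\label{rho}
Let $A$ be arbitrary and let $C$ be a component of $\Padm$ that is not red. There is a
homomorphism $\rho_C:K\to\AAA_C^\times/\{\pm1\}$ that is trivial on $K_i$ for $i\notin C$
and satisfies $\rho_C(k_i(\theta))=\pm\exp(\theta X_i/2)$ for $i\in C$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{presentation}. Condition (P1) is trivial if $j\notin C$. If $j\in C$
and $i\notin C$, it holds because $\eps_{ij}=1$. If $i,j\in C$, it holds because
$\rho_C(t_i)=\pm X_i$.

Let $\{i,j\}$ be spherical. Condition (P2) is clear if $a_{ij}=0$ or if $i,j\notin C$, so
assume otherwise. If $i,j\in C$, the type is $A_2$ or $G_2$. By Lemma~\ref{models}(a),
projection to the first factor maps $K_{\{i,j\}}$ onto $\SU2/\{\pm1\}$. Compose it with
the algebra homomorphism that sends $\qi,\qj$ to the anticommuting elements $X_i,X_j$, in
the appropriate order. If $j\in C$ and $i\notin C$, then $a_{ij}$ is even, so the type is
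$C_2$ and $j$ is long. Here the determinant gives a retraction $\U2\to K_j$ that kills
$K_i$.
\end{proof}

\begin{corollary}\label{H1}
For arbitrary $A$, the maps $k_j$ with $j$ green induce an isomorphism $S^g\to H_1(K)$.
\end{corollary}

\begin{proof}
If $\eps_{ij}=-1$, then $k_j(\theta)=[k_j(\theta/2),t_i]$. So the map is onto. If $j$ is
green, then $\AAA_{\{j\}}=\CC$, and the square of $\rho_{\{j\}}$ defines a homomorphism
$\delta_j:K\to S$ with $\delta_j\circ k_j=\mathrm{id}$ and $\delta_j\circ k_i=0$ for
$i\ne j$. So the map is injective.
\end{proof}

\section{Symbols and their relations}\label{sec:symbols}

\begin{definition}
For $i\in I$, and for $i\neq j$ with $a_{ij}=0$, define
\begin{align*}
c_i&:\Lambda^2S\to H_2(K):\theta\wedge\varphi\mapsto k_i(\theta)\star k_i(\varphi),\\
c_{ij}&:S\otimes S\to H_2(K):\theta\otimes\varphi\mapsto k_i(\theta)\star k_j(\varphi).
\end{align*}
\end{definition}

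\begin{remark}\label{nontwins}
Conjugation by $m\in M$ gives $c_{ij}=\chi_i(m)\chi_j(m)c_{ij}$. Since $S\otimes S$ is
divisible, $c_{ij}=0$ unless $i$ and $j$ are twins.
\end{remark}

\begin{definition}\label{defV}
For arbitrary $A$, let $V(A)$ be the quotient of
\[\bigoplus_{i\in I}(\Lambda^2S)\,v_i\ \oplus\bigoplus_{i<j\text{ twins}}(S\otimes S)\,v_{ij}\]
by the following relations:
\begin{enumerate}[label={\rm(V\arabic*)}]
\item $uv_i=uv_j$ for all $u$, for each spherical pair $\{i,j\}$ of type $A_2$;
\item $uv_i=0$ for $u\in\ker\sigma$, for each spherical pair $\{i,j\}$ with $a_{ji}$ odd;
\item $uv_{ij}=0$ for $u\in\ker\sigma$, for each triple $\{i,l,j\}$ of type $A_3$ or $B_3$
containing the twins $i,j$.
\end{enumerate}
Since $\sigma$ is onto, $V(A)=\KKK^{r_1+r_2}\oplus(\Lambda^2S)^{f_1}\oplus(S\otimes S)^{f_2}$.
In particular, $V(A)$ is a $\QQ$-vector space.
\end{definition}

\begin{proposition}\label{local}
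For arbitrary $A$, the assignments $uv_i\mapsto c_i(u)$ and $uv_{ij}\mapsto c_{ij}(u)$
define a homomorphism $\gamma_A:V(A)\to H_2(K)$. If $A$ is spherical of rank at most
three, then $\gamma_A$ is an isogeny.
\end{proposition}

\begin{proof}
Each relation comes from an irreducible spherical subdiagram of rank at most three, and
twins of $A$ remain twins in a subdiagram containing them. So it suffices to prove both
claims for spherical $A$ of rank at most three. In rank one, $\gamma_A$ is the
isomorphism $\Lambda^2S\to H_2(S)$.

\smallskip\noindent\textbf{Types $A_2$, $G_2$, $A_3$, $B_3$.}
All vertices are bound, and in types $A_3$ and $B_3$ the vertices $1,3$ are bound twins.
Write $2y_i=(n_{i1}\mathbf u_i,\dots,n_{is}\mathbf u_i)$ with $\mathbf u_i\in\{\qi,\qj\}$.
The homomorphism $\theta\mapsto\exp(2\theta y_i)$ from $S$ to $\SU2^s$ lifts
$\theta\mapsto k_i(2\theta)$. By Notation~\ref{sigma},
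\[c_i(4u)=p_*\big((n_{il}^2\,\sigma(u))_l\big),\qquad
c_{13}(4u)=p_*\big((n_{1l}n_{3l}\,\sigma(u))_l\big).\]
The coefficient vectors are as follows:
\[\begin{array}{c|lll}
A_2 & c_1,c_2:\ (1) & & \\
G_2 & c_1:\ (1,1) & c_2:\ (1,9) & \\
A_3 & c_1,c_2,c_3:\ (1,1) & c_{13}:\ (1,-1) & \\
B_3 & c_1,c_2:\ (1,1,1) & c_3:\ (0,4,4) & c_{13}:\ (0,2,-2)
\end{array}\]
The domains of the $c_i$ and of $c_{13}$ are $\QQ$-vector spaces, so we may replace $u$ by
$u/4$. It follows that (V1), (V2), (V3) hold in $H_2(K)$. In each type $V(A)=\KKK^s$, and
the listed vectors form a basis of $\QQ^s$. So $\gamma_A$ is an automorphism of $\KKK^s$
followed by $p_*$, which is an isogeny by Lemma~\ref{isog}(a).

\smallskip\noindent\textbf{Types $C_2$, $C_3$.}
There are no twins. The vertices $i<n$ form one class of bound vertices and $n$ is free,
so $V(A)=\KKK\oplus\Lambda^2S$. Let $\iota:\SU n\to\U n$ be the inclusion. For $i<n$, the
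map $k_i$ is conjugate in $\SU n$ to
$\theta\mapsto\diag(e^{\im\theta},e^{-\im\theta},1,\dots,1)$. Hence
$c_i=\iota_*\circ\sigma$, and the relations hold.

The finite covering $\SU n\times S\to\U n$ induces an isogeny
$\KKK\oplus\Lambda^2S\to H_2(\U n)$. Its composite with $\det_*$ vanishes on $\KKK$ and is
multiplication by $n^2$ on $\Lambda^2S$. Therefore $\iota_*:\KKK\to\ker\det_*$ is an
isogeny. Since $c_n$ is a section of $\det_*$, the map $\gamma_A$ is an isogeny.

\smallskip\noindent\textbf{Reducible types.}
If $A=A'\oplus A''$, then $K=K(A')\times K(A'')$ and
\[H_2(K)=H_2(K(A'))\oplus H_2(K(A''))\oplus\big(H_1(K(A'))\otimes H_1(K(A''))\big).\]
A vertex of $A'$ and a vertex of $A''$ are twins exactly if both are green, and such a pair
is free. By Corollary~\ref{H1}, the maps $c_{ij}$ of these pairs identify the sum of their
copies of $S\otimes S$ with the third summand. The claim follows by induction on the rank.
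\end{proof}

\part{Arbitrary diagrams}

\section{Central extensions with kernel of finite exponent}\label{sec:finite}

From now on $A$ is arbitrary.

\begin{definition}
Let $n_{ij}\in\{0,1\}$ be the parity of $a_{ij}$. Let $\Gamma$ be the abelian group with
generators $z_i$, $i\in I$, and relations
\[2n_{ij}z_j=0,\qquad n_{ij}z_j=n_{ji}z_i\qquad(i\neq j).\]
The element $z_i$ depends only on the component of $i$ in $\Padm$, and it vanishes on red
components. One reads off $\Gamma=(\ZZ/2)^b\oplus\ZZ^g$.
\end{definition}

\begin{definition}\label{Ktilde}
Let $\wt K$ be the subgroup of
$K\times\prod_{C\text{ blue}}\AAA_C^\times\times\prod_{j\text{ green}}\RR$ that consists of
the tuples $(x,(x_C),(\theta_j))$ with $\rho_C(x)=\pm x_C$ and
$\delta_j(x)=\theta_j+2\pi\ZZ$. It is a central extension of $K$ by
$\{\pm1\}^b\times(2\pi\ZZ)^g$, which we identify with $\Gamma$. Put $\nu:=\nu_{\wt K}$.

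Let $\wt k_i:\RR\to\wt K$ be the lift of $k_i$ whose coordinate at the component of $i$ is
$\exp(\theta X_i/2)$ if $i$ is blue and $\theta$ if $i$ is green, and whose other new
coordinates are trivial. Then $\wt k_i(2\pi)=z_i$. In particular, the $\wt k_i(\RR)$ generate
$\wt K$.
\end{definition}

\begin{remark}\label{commutator}
Let $E\to K$ be a central extension whose kernel has no non-trivial divisible subgroup, and
suppose that each $k_i$ lifts to a homomorphism $\ell_i:\RR\to E$. Two such lifts differ by a
homomorphism from $\RR$ to the kernel, so they are equal. Hence \eqref{conj} lifts to
\begin{equation}\label{conjlift}
\ell_i(\pi)\,\ell_j(\theta)\,\ell_i(\pi)^{-1}=\ell_j(\eps_{ij}\theta),
\qquad\text{whence}\qquad[\ell_i(\pi),\ell_j(\pi)]=\ell_j(2\pi)^{-n_{ij}}.
\end{equation}
This applies to $\wt K$ and shows that $\nu(t_i\star t_j)=n_{ij}z_j$.
\end{remark}

\begin{theorem}\label{finiteexp}
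Let $Z$ be an abelian group of finite exponent. Pushing out $\wt K$ defines an isomorphism
$\Hom(\Gamma,Z)\to H^2(K;Z)$.
\end{theorem}

\begin{proof}
Let $E\to K$ be a central extension by $Z$. By Lemma~\ref{lift}, each $k_i$ has a unique lift
$\ell_i:\RR\to E$. Put $\zeta_i:=\ell_i(2\pi)\in Z$. Since $\zeta_j$ is central, the first
identity in \eqref{conjlift} gives $\zeta_j^{2n_{ij}}=1$. The second identity, for $(i,j)$ and
for $(j,i)$, then gives $\zeta_j^{n_{ij}}=\zeta_i^{n_{ji}}$. So $z_i\mapsto\zeta_i$ defines a
homomorphism $f_E:\Gamma\to Z$. The map $E\mapsto f_E$ is additive for the Baer sum, and it
sends the push-out along $f$ to $f$. It remains to show that $E$ splits if all $\zeta_i$ are
trivial.

In that case the $\ell_i$ descend to homomorphisms $\psi_i:K_i\to E$, which satisfy (P1) by
\eqref{conjlift}. Let $\{i,j\}$ be spherical. By Lemma~\ref{models}, the universal covering
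group $U$ of the Lie group $K_{\{i,j\}}$ is $\RR^2$, $\SU2$, $\RR\times\SU2$ or $\SU2^2$, and in
each case the loops $k_i$, $k_j$ generate the fundamental group. By Theorem~\ref{sah} and the
K\"unneth formula, $H_1(U)$ and $H_2(U)$ are $\QQ$-vector spaces. So $U\to K$ lifts to $E$. By
uniqueness, the lift restricts to $\ell_i$ and $\ell_j$ on the one-parameter subgroups of $U$
above $k_i$ and $k_j$. It therefore kills the fundamental group and descends to $K_{\{i,j\}}$.
This is (P2), and Lemma~\ref{presentation} provides a section $K\to E$.
\end{proof}

\begin{remark}\label{spin}
Let $\Spin\Pi$ be the maximal spin group of \cite[\S16]{GHKW}. By \cite[\S17]{GHKW}, its kernel
over $K$ is elementary abelian of order $2^{b+g}$ and is generated by the elements $\zeta_i$
above. Theorem~\ref{finiteexp} thus identifies $\Spin\Pi$ with $\wt K/2\Gamma$. For $g=0$ one has
$\Spin\Pi=\wt K$. The group $\Gamma$ is isomorphic to the fundamental group of $K$ found in
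\cite{HK}, but we make no use of this.
\end{remark}

\section{The Schur multiplier}\label{sec:schur}

\begin{notation}
For a functor $\FFF$ from $\SSS_3$ to abelian groups, let $H_p(\SSS_3;\FFF)$ be the homology of
the chain complex $\bigoplus_{J_0\subsetneq\dots\subsetneq J_p}\FFF(J_0)$. In degree zero this is
the direct limit of $\FFF$. As $\SSS_3$ is finite, a natural transformation consisting of
isogenies induces isogenies on these groups.
\end{notation}

\begin{proposition}\label{global}
The homomorphism $\gamma_A:V(A)\to H_2(K)$ is an isogeny.
\end{proposition}

\begin{proof}
By Lemma~\ref{connected} the complex $\Delta_3$ is $2$-connected, so its $K$-equivariant
homology agrees with $H_n(K)$ for $n\le2$. It is computed by the spectral sequence
\cite[VII.7]{Brown} with
\[E^2_{pq}=H_p\big(\SSS_3;\,J\mapsto H_q(L_J)\big).\]
We examine the rows $q=0,1,2$.

\smallskip\noindent\textbf{The row $q=0$.}
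The poset $\SSS_3$ has a least element, so $E^2_{p0}=0$ for $p>0$.

\smallskip\noindent\textbf{The row $q=1$.}
By Corollary~\ref{H1} for $A_J$, the group $H_1(K_J)$ is the sum of one copy of $S$ for each
$j\in J$ that is green in $A_J$. The group $M$ acts on this copy through $\chi_j$. As $2S=S$, the
copy survives in the coinvariants exactly if $\chi_j=1$, i.e., if $j$ is green in $A$. Put
$\FFF_j(J):=S$ for $j\in J$ and $\FFF_j(J):=0$ otherwise. By Lemma~\ref{isog}(b), the maps $k_j$
give natural isogenies
\[\bigoplus_{j\text{ green in }A}\FFF_j(J)\to H_1(L_J).\]
The chain complex of $\FFF_j$ is the simplicial chain complex, with coefficients in $S$, of the
poset $\{J\in\SSS_3\mid j\in J\}$. This poset has the least element $\{j\}$. Hence $E^2_{p1}$ has
finite exponent for $p>0$.

Together the two rows give an exact sequence
\[E^2_{21}\to E^2_{02}\to H_2(K)\to E^2_{11}\to0,\]
whose middle map is an isogeny.

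\smallskip\noindent\textbf{The row $q=2$.}
Let $M$ act on $V(A_J)$ trivially on the summands of the $v_i$ and through $\chi_i\chi_j$ on the
summand of $v_{ij}$. Then $\gamma_{A_J}$ is $M$-equivariant. By Proposition~\ref{local} and
Lemma~\ref{isog}(b), it induces an isogeny $V_J:=V(A_J)_M\to H_2(L_J)$.

Passing to coinvariants deletes exactly the summands of those twins of $A_J$ that are not twins
of $A$. So $V_J$ is presented by the summands of Definition~\ref{defV} for $A$ whose indices lie in
$J$, and by the relations attached to pairs and triples inside $J$. In this way $J\mapsto V_J$ is a
functor, and the isogenies are natural. Each summand occurs for precisely those $J\in\SSS_3$ that
contain its index set $\{i\}$ or $\{i,j\}$, which itself belongs to $\SSS_3$. Each relation occurs
for some $J\in\SSS_3$. Therefore the direct limit of the $V_J$ is $V(A)$.

We obtain an isogeny $V(A)\to E^2_{02}$, whose composite with $E^2_{02}\to H_2(K)$ is $\gamma_A$.
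\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The group $H_1(K)$ is given by Corollary~\ref{H1}. Put $V:=V(A)$. Since $V$ is torsion-free, the
isogeny $\gamma_A$ is injective. Since $V$ is divisible, its image is a direct summand. Hence
\[H_2(K)=V\oplus T,\]
where $T$ has finite exponent and is therefore the torsion subgroup.

By Remark~\ref{uct} there is a central extension $E$ of $K$ by $T$ such that $\nu_E$ is the
projection onto $T$. By Theorem~\ref{finiteexp} one has $\nu_E=f\circ\nu$ for some $f:\Gamma\to T$.
So $\nu$ embeds $T$ into the torsion subgroup $(\ZZ/2)^b$ of $\Gamma$. For an edge $\{i,j\}$ of a blue
component, the element $t_i\star t_j$ has order at most two, and $\nu(t_i\star t_j)=z_j$ by
Remark~\ref{commutator}. Hence $\nu:T\to(\ZZ/2)^b$ is an isomorphism, and $T$ has the stated
generators. The last assertion follows from Remark~\ref{uct}.
\end{proof}

Since $V$ is divisible and $\Gamma$ is finitely generated, the proof also shows that
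\begin{equation}\label{kernu}
\ker\nu=V.
\end{equation}

\begin{remark}
Here are some examples. The last matrix is $\left(\begin{smallmatrix}2&-r\\-s&2\end{smallmatrix}\right)$
with $r,s$ odd and $rs\geq5$.
\[\begin{array}{l|c|l}
\text{type} & H_1(K) & H_2(K)\\ \hline
E_n,\ n\ge6 & 0 & \ZZ/2\oplus\KKK\\
D_4 & 0 & \ZZ/2\oplus\KKK^4\\
D_4^{(1)} & 0 & \ZZ/2\oplus\KKK^7\\
C_n,\ n\ge2 & S & \KKK\oplus\Lambda^2S\\
G_2^{(1)} & 0 & \ZZ/2\oplus\KKK^2\oplus(S\otimes S)\\
AE_3 & S & \ZZ/2\oplus\KKK\oplus\Lambda^2S\\
\text{rank two, odd} & 0 & \ZZ/2\oplus(\Lambda^2S)^2
\end{array}\]
In the spherical types $r_1+r_2$ is the number of simple factors of the Lie algebra of $K$, in
agreement with \cite{DPS}.
\end{remark}

\part{Applications}

\section{Universality of spin covers}\label{sec:univ}

\begin{proposition}\label{dominate}
Let $E\to K$ be a central extension with $\nu_E(V)=0$. For each green $j$ let $\ell_j:\RR\to E$ be a
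homomorphism lifting $k_j$. Then there is a unique homomorphism $\wt K\to E$ over $K$ that maps
$\wt k_j$ to $\ell_j$ for all green $j$.
\end{proposition}

\begin{proof}
Let $Z$ be the kernel of $E\to K$. If $\eps_{ij}=-1$, then \eqref{conjlift} gives
\begin{equation}\label{ascomm}
\wt k_j(\theta)=[\wt k_j(\theta/2),\wt k_i(\pi)].
\end{equation}
Together with the green coordinates of $\wt K$, this shows that the $\wt k_j$ with $j$ green induce an
isomorphism $\RR^g\to H_1(\wt K)$.

The extension $\wt K\to K$ splits when pulled back to $\wt K$. So $H_2(\wt K)$ maps into $\ker\nu=V$,
by \eqref{kernu}. Hence the class of the pull-back of $E$ to $\wt K$ lies in
$\Ext(H_1(\wt K),Z)=\Ext(\RR,Z)^g$. Its $j$-th component vanishes because $\ell_j$ exists. So
$\wt K\to K$ lifts to $E$, and $\Hom(\RR^g,Z)$ acts simply transitively on the lifts.
\end{proof}

In the next two statements $K$ carries any Hausdorff group topology for which the $k_i$ are
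continuous, such as the Kac--Peterson topology \cite{HKM}.

\begin{theorem}\label{topological}
Let $E$ be a Hausdorff topological group and let $q:E\to K$ be a continuous and open central
extension. Then $\nu_E(V)=0$. If $g=0$ or if $\ker q$ is locally compact, then there is a homomorphism
$\wt K\to E$ over $K$ whose composite with each $\wt k_i$ is continuous.
\end{theorem}

\begin{proof}
As $q\times q$ is a quotient map, the map $K\times K\to E:(x,y)\mapsto[\dot x,\dot y]$ is continuous.
Let $i=j$ or let $i,j$ be twins. Then $\nu_E(k_i(\theta)\star k_j(\varphi))$ depends continuously on
$\theta$ and $\varphi$. By Remark~\ref{star} it is trivial when $\varphi$ has finite order. Such $\varphi$
are dense in $S$ and $E$ is Hausdorff, so it is always trivial. Thus $\nu_E(V)=0$.

Suppose that $\ker q$ is locally compact and $j$ is green. Then $q^{-1}(K_j)$ is locally compact, and it
is abelian by the previous paragraph. One-parameter subgroups lift along quotient morphisms of locally
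compact abelian groups \cite[Lemma~4.19]{HM}, so $k_j$ has a continuous lift $\ell_j$. In both cases
Proposition~\ref{dominate} now applies. If $j$ is not green, then by \eqref{ascomm} the image of
$\wt k_j(\theta)$ is the commutator of lifts of $k_j(\theta/2)$ and $t_i$, which is continuous in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $\wt K=\Spin\Pi$ is perfect, which gives uniqueness. In case (a) one has $\nu_E(V)=0$ because $V$ is
divisible, and Proposition~\ref{dominate} applies. Case (b) is Theorem~\ref{topological}.

If $Z$ violates (a), it contains a non-zero quotient of $\QQ$. Since $V\ne0$, there is an extension $E$ by
$Z$ with $\nu_E(V)\ne0$. A homomorphism $\wt K\to E$ over $K$ would make $\nu_E$ factor through $\nu$,
contrary to \eqref{kernu}.
\end{proof}

\begin{corollary}
Let $\Pi$ be arbitrary and let $\mathcal H$ be a Hilbert space. Every strongly continuous projective
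unitary representation of $K$ on $\mathcal H$ lifts to a unitary representation of $\Spin\Pi$ that is
strongly continuous on the rank one subgroups.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{topological} to the pull-back of $\U{\mathcal H}\to\mathrm{PU}(\mathcal H)$. This gives
a representation of $\wt K$ in which $\Gamma$ acts by scalars. After twisting by a continuous character of
the green coordinates $\RR^g$, the elements $z_j$ with $j$ green act trivially. The representation then
factors through $\wt K/2\Gamma$.
\end{proof}

\section{Universal central extensions of simply laced type}\label{sec:sl}

In this section $\Pi$ is irreducible and simply laced with $|I|\ge2$. Then $I$ is a single blue component
and a single class of bound vertices. Twins are the vertices with the same neighbours. They have a common
neighbour and are therefore bound. So Theorem~\ref{B} reads $H_2(K)=\ZZ/2\oplus\KKK^{1+\tau}$. Let
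$\wh K$ be the universal central extension of $K$.

\begin{proof}[Proof of Theorem~\ref{A}]
By Remark~\ref{uct} and \eqref{kernu}, $H_2(\Spin\Pi)$ maps isomorphically onto $V=\KKK^{1+\tau}$. It
remains to construct $\mu$.

The $X_i$ generate a finite subgroup of $\AAA_I^\times$. Choose an irreducible complex representation
$\CC^N$ of $\AAA_I$ in which this group acts unitarily. Each $X_i$ has square $-1$ and anticommutes with
some $X_j$. So it is conjugate in $\SU N$ to a block diagonal matrix with $N/2$ blocks $\diag(\im,-\im)$.
The embedding $\SU2^{N/2}\to\SU N$ induces the sum map on $H_2$, whence
\[\exp(\theta X_i)\star\exp(\varphi X_i)=\tfrac N2\,\sigma(\theta\wedge\varphi).\]
If $i,j$ are twins, then $X_iX_j$ is central in $\AAA_I$ and has square $1$. By Schur's lemma,
$X_j=s_{ij}X_i$ on $\CC^N$ with $s_{ij}=\pm1$.

For $\eta\in\{\pm1\}^I$, the assignment $X_i\mapsto\eta_iX_i$ is an automorphism of $\AAA_I$. Hence
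Definition~\ref{Ktilde} yields a homomorphism
\[\mu_\eta:\Spin\Pi\to\SU N:\wt k_i(\theta)\mapsto\exp(\theta\eta_iX_i/2).\]
These are generalized spin representations as in \cite{HKL} and \cite[\S11]{GHKW}. The class
$\wt k_i(2\theta)\star\wt k_i(2\varphi)$ corresponds to $4c_i(\theta\wedge\varphi)\in V$, and similarly for
twins. So $\mu_\eta$ induces the map $\KKK^{1+\tau}\to\KKK$ given by the row vector
\[\tfrac N8\big(1,\ (s_{ij}\eta_i\eta_j)_{i<j\text{ twins}}\big).\]
The functions $1$ and $\eta\mapsto\eta_i\eta_j$ are distinct characters of $\{\pm1\}^I$, hence linearly
independent. We can therefore choose $1+\tau$ values of $\eta$ whose row vectors form an invertible
rational matrix. The product $\mu$ of the corresponding $\mu_\eta$ induces an isomorphism on $H_2$.

By Remark~\ref{uct}, the pull-back along $\mu$ of the universal central extension is universal for
$\Spin\Pi$, and hence for $K$.
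\end{proof}

\begin{notation}
Let $\hSO3$ be the universal central extension of $\SO3=K(A_2)$, and let $\hSO2$ be the preimage of $K_1$.
Let $\phi^1:\hSO2\to\hSO3$ be the inclusion. Conjugation by $(\qi+\qj)/\sqrt2$ interchanges $k_1$ and
$k_2$. Let $\phi^2$ be $\phi^1$ followed by the lift of this conjugation.
\end{notation}

\begin{theorem}\label{amalgam}
The group $\wh K$ is generated by copies $G_i$ of $\hSO2$ for the vertices and copies $G_{ij}$ of $\hSO3$
for the edges $i<j$ of $\Pi$, subject to the following defining relations:
\begin{enumerate}
\item for each edge $i<j$, the groups $G_i$ and $G_j$ are identified with their images in $G_{ij}$ under
$\phi^1$ and $\phi^2$;
\item $[G_i,G_j]=1$ if $i\ne j$ are neither adjacent nor twins;
\item $[G_i,G_j]$ is central if $i,j$ are twins.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be the group with this presentation. It is generated by the $G_{ij}$, hence perfect. By (a) and the
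connectedness of $\Pi$, the kernels of all maps $G_i\to K_i$ and $G_{ij}\to K_{\{i,j\}}$ have the same image
in $E$, which is therefore central. The quotient of $E$ by this image and by the subgroups in (c) is $K$, by
Lemma~\ref{presentation}. So $E$ is a perfect central extension of $K$. By Remark~\ref{uct} it suffices to
find a homomorphism $E\to\wh K$ over $K$.

For a vertex $i$ with a neighbour $j$, let $x_i(\theta)\in\wh K$ be the commutator of lifts of
$k_i(\theta/2)$ and $t_j$. It lifts $k_i(\theta)$. It does not depend on $j$: for another neighbour $l$, the
element $t_jt_l$ centralizes $K_i$, and $k_i(\theta/2)\star t_jt_l=0$ by Remark~\ref{star}. For $\Pi=A_2$ we
obtain elements $x_1(\theta),x_2(\theta)\in\hSO3$ with $\phi^2(x_1(\theta))=x_2(\theta)$. The subgroup generated
by the $x_1(\theta)$ maps onto $K_1$. It contains the image of $c_1$ and the element $x_1(2\pi)=t_1\star t_2$,
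which together generate $H_2(\SO3)$. So it equals $\hSO2$.

For each edge $i<j$, the inclusion $K_{\{i,j\}}\to K$ lifts to a homomorphism $G_{ij}\to\wh K$. This lift sends
$x_1(\theta),x_2(\theta)$ to $x_i(\theta),x_j(\theta)$. So the lifts agree on each $G_i$, which gives (a). For
non-adjacent $i\ne j$, the commutators of the images of $G_i$ and $G_j$ are the values of $c_{ij}$. This gives
(c) and, by Remark~\ref{nontwins}, also (b).
\end{proof}

Finally, we compare $\wh K$ with the Steinberg group $\mathrm{St}(A,\RR)$. By \cite{MR} and
\cite[Proposition~4.1]{Westaway}, it is a central extension of $G$, and for each edge of $\Pi$ the map
$\mathrm{St}_3(\RR)\to\mathrm{St}(A,\RR)$ identifies $K_2(\RR)$ with its kernel.

\begin{corollary}\label{steinberg}
The preimage of $K$ in $\mathrm{St}(A,\RR)$ is the universal central extension of $K$ if and only if $\Pi$ has
no twins. In particular, $H_2(K(E_n))\cong K_2(\RR)$ for all $n\ge6$.
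\end{corollary}

\begin{proof}
Let $E$ be this preimage and fix an edge of $\Pi$. By Theorem~\ref{sah}(c), the composite of
$H_2(\SO3)\to H_2(K)$ with $\nu_E$ is an isomorphism onto $K_2(\RR)$. By Theorem~\ref{B}, the first of these
maps has cokernel $\KKK^\tau$. So $\nu_E$ is bijective exactly if $\tau=0$.
\end{proof}

\end{document}
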